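# Truncation, Borel Summation and Power Corrections for $\tau$ Hadronic Spectral Function Moments in Contour-Improved Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the difference between the contour-improved (CIPT) and fixed-order (FOPT) series for $\tau$ hadronic spectral function moments when both are truncated at the same large order. The formula comes with an error estimate. It holds for any analytic $\beta$-function, any polynomial weight, and Borel functions with IR and UV renormalon cuts, at the orders where the leading IR renormalon dominates. For weights that suppress the gluon condensate, the CIPT series becomes stationary at a distance from FOPT which, at weak coupling, is $\sqrt{\beta_0\alpha_s}$ times the asymptotic separation of Hoang and Regner. The series therefore does not settle at its own Borel sum. This was previously derived only for a single simple pole with one-loop running. At finite coupling we prove that the CIPT series diverges, isolate the part of it that is not Borel summable, and construct the non-standard power correction that its Borel sum requires.

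## I. Introduction

Determinations of $\alpha_s$ from hadronic $\tau$ decays compare weighted integrals of the measured spectral functions with contour integrals of the reduced Adler function $\hat D$ [1]. Let $a(Q^2)=\beta_0\alpha_s(Q^2)/(4\pi)$ with $\beta_0=11-2n_f/3$. The perturbative part of a moment with real polynomial weight $W(x)=\sum_m w_m(-x)^m$ is

$$
\langle \hat D\rangle_W\equiv\frac1{2\pi i}\oint_{|x|=1}\frac{dx}{x}\,W(x)\,\hat D(xs_0),\qquad \hat D(s)=\sum_{n\ge1}c_n\,a^n(-s). \tag{1.1}
$$

In CIPT [2] each power of $a(-s)$ is integrated as it stands. In FOPT the result is reexpanded in $a_0=a(s_0)$. We denote the partial sums through order $N$ by $\delta^{\rm CIPT}_{W,N}$ and $\delta^{\rm FOPT}_{W,N}$. In renormalon models they stabilize at different values [3].

Hoang and Regner [4] showed that the two series have different Borel representations. They computed the difference $\Delta_W$ of the Borel sums, the *asymptotic separation*, and concluded that CIPT is incompatible with the standard operator product expansion (OPE). For a renormalon at $u=p$, their integral for the separation converges for monomials with $m<p$. For $m>p$ they used an analytic continuation, and for $m=p$ they set the separation to zero by definition. The ambiguity of the CIPT Borel sum and the form of its power corrections were left open. That the CIPT series settles near its Borel sum was inferred from numerical studies.

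Renormalon subtractions have since been found to remove most of the discrepancy in practice [5, 6]. Two works on the unsubtracted series are closest to ours. Gracia, Hoang and Mateu [7] proved the divergence of CIPT in the large-$\beta_0$ approximation and gave numerical evidence for full QCD. Golterman, Maltman and Peris [8] studied the distance between the CIPT partial sums and the FOPT Borel sum for one-loop running and a single Borel pole. For a simple pole and $m\neq p$, a saddle-point evaluation at order $p/a_0$ gave $\sqrt{2\pi pa_0}$ times the asymptotic separation. They called this the minimum distance, and examined double poles and the case $m=p$ numerically.

Our main result is the general formula

$$
\delta^{\rm CIPT}_{W,N}-\delta^{\rm FOPT}_{W,N}=p\,\tau_N\left[\frac{F(\omega)-F(p)}{\omega-p}+O(a_0^{\eta})\right]\qquad\text{for every }\eta<\tfrac12 . \tag{1.2}
$$

Here $\tau_N$ is the first omitted term of the Euclidean Adler series, $\omega$ is $N$ times the expansion parameter, and

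$$
F(\omega)=\langle(-x)^{-\omega}\rangle_W=\sum_m w_m(-1)^m\frac{\sin\pi\omega}{\pi(\omega-m)},\qquad F(p)=w_p, \tag{1.3}
$$

is the kernel familiar from one-loop running [9]. The higher $\beta$-function coefficients and the norm and exponent of the renormalon enter the leading term only through $\tau_N$. The conditions of validity are given in Sec. III A. They admit branch cuts, UV renormalons, weights containing $x^p$, and a range of orders of length proportional to $1/a_0$. Equation (1.2) implies that the factor found in Ref. [8] is universal.

We also obtain three results that are exact at finite coupling:

1. The CIPT series diverges for every nonzero weight and every analytic $\beta$-function.
2. For $m\ge p$ it consists of a Borel summable series and $s_0^{-m}$ times a series of pure numbers. The latter can destroy Borel summability and determines the form of the ambiguity.
3. The differences of the Borel sums, for all weights, are the moments of one explicit function. For the gluon condensate renormalon this function behaves as $\Lambda^4/(Q^4\alpha_s)$.

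Section II lists the assumptions. Equation (1.2) is proved in Sec. III, and the Borel sums are treated in Sec. IV. Sections V and VI apply the results with one-loop and five-loop running. Section VII concerns the OPE, and Sec. VIII concludes.

## II. Borel Function and Running Coupling

We use the variables $z=1/a(Q^2)$ and $\ell=\ln(Q^2/\Lambda^2)$, where $Q^2=-s$. Their values at $Q^2=s_0$ are $z_0$ and $L$. On the contour we have $-x=e^{i\phi}$ and $\ell=L+i\phi$ with $|\phi|\le\pi$. The moment for the weight $(-x)^m$ is

$$
\langle f\rangle_m=\frac1{2\pi i}\int_{L-i\pi}^{L+i\pi}d\ell\;e^{m(\ell-L)}f . \tag{2.1}
$$

The coupling obeys $dz/d\ell=b(a)=1+b_1a+\dots$, where $b$ is real and analytic at $a=0$. This includes the $\overline{\rm MS}$ $\beta$-function at any loop order. Choose $\rho$ such that $b(1/z)$ is analytic and nonzero for $|z|\ge\rho$. In that region

$$
\ell=z-b_1\ln z+\chi(1/z), \tag{2.2}
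$$

with $\chi$ analytic. The condition $\chi(0)=0$ defines $\Lambda$.

We make two assumptions on the Borel function $B(u)=\sum_n c_nu^{n-1}/\Gamma(n)$, whose coefficients are real.

**(A1)** $B$ is analytic in the plane cut along $(-\infty,-q]$ and $[p,\infty)$, where $q>0$ and $p$ is a positive integer. It obeys $|B(u)|\le Ce^{A|u|}d(u)^{-J}$ for some $A,J\ge0$, where $d(u)$ is the smaller of $1$ and the distance to the cuts.

**(A2)** As $u\to p$, we have $B(u)=K(p-u)^{-\gamma}\,[1+O(|p-u|^{1/2})]$ with $K\ne0$ and $\gamma\ge1$.

Throughout, $C$ and $c$ are positive constants that may change from line to line. For the Adler function $p=2$ and $q=1$. Both assumptions hold for the exact large-$\beta_0$ Borel function [10] and for the multi-renormalon models of Refs. [3, 4]. For QCD itself they are working hypotheses of the renormalon calculus [11].

Let $D^\pm(z)$ be the integral $\int_0^\infty du\,e^{-uz}B(u)$ taken above or below the cut, and set

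$$
D=\frac{D^++D^-}{2},\qquad E=\frac{D^+-D^-}{2\pi i}. \tag{2.3}
$$

Both are analytic for ${\rm Re}\,z>A$ and real for real $z$, and we also regard them as functions of $\ell$. The function $D$ is the principal value (PV) sum, $\langle D\rangle_W$ is the FOPT Borel sum, and $E$ is the conventional ambiguity of the Adler function. Hankel's formula and (A2) give

$$
E=\frac{K}{\Gamma(\gamma)}\,z^{\gamma-1}e^{-pz}\,\big[1+O(|z|^{-1/2})\big]=\frac{K}{\Gamma(\gamma)}\,\ell^{\sigma}e^{-p\ell}\,\big[1+O(|\ell|^{-1/2})\big] \tag{2.4}
$$

for ${\rm Re}\,z\to\infty$ at bounded ${\rm Im}\,z$, where $\sigma=\gamma-1-pb_1$. The gluon condensate renormalon has $\sigma=0$. We write $E_0=E(z_0)$.

## III. Anatomy of the Truncated Series

### A. Range of Validity

We work in the family of schemes $a^{(\lambda)}=a/(1+\lambda a)$ considered in Ref. [4]. The inverse coupling is $Z=z+\lambda$ and the Borel function is $e^{\lambda u}B(u)$. The functions $D$ and $E$ do not depend on $\lambda$. In this section the $c_n$ and both truncated series refer to this scheme.

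We set $\lambda=\kappa z_0$ with fixed $\kappa\ge0$, so that $\kappa=0$ is the original scheme. The value of $\lambda$ is held constant along the contour and in the FOPT reexpansion. Suppressing UV renormalons by a scale that grows with the order is a known device [12]. Define

$$
Z_0=(1+\kappa)z_0,\qquad \omega=N/Z_0,\qquad \tau_N=c_{N+1}Z_0^{-N-1}. \tag{3.1}
$$

The precise statement of our main result is as follows. *Under (A1) and (A2), Eq. (1.2) holds as $a_0\to0$ for every polynomial $W$, uniformly for $\omega$ in compact subsets of the window*

$$
\omega>\frac{p\,\kappa}{1+\kappa},\qquad \omega\ln\frac pq<\frac{(p+q)\,\kappa}{1+\kappa}. \tag{3.2}
$$

At $\omega=p$ the quotient in Eq. (1.2) means $F'(p)$.

For a sum of IR renormalon terms one can take $q>p$ and $\kappa=0$, and then all $\omega>0$ are allowed. For the complete Adler function the window contains $\omega=2$ if $\kappa>2\ln2/(3-2\ln 2)\approx0.86$.

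### B. Coefficients and Remainders

Let $G$ satisfy (A1), with $G(u)=O(|p-u|^{-g})$ near $p$ for some $g\ge0$. Write $e^{\lambda u}G(u)=\sum_nc_n[G]\,u^{n-1}/\Gamma(n)$ and

$$
R_N[G](z)={\rm PV}\!\int_0^\infty du\,e^{-uz}G(u)-\sum_{n=1}^Nc_n[G]\,Z^{-n}. \tag{3.3}
$$

Put $\nu=N/p-\lambda$, which is of order $z_0$ by the first condition in Eq. (3.2). We show that

$$
\tau_N=\frac{K}{\Gamma(\gamma)}\,\frac{N!\,e^{\lambda p}\,\nu^{\gamma-1}}{(pZ_0)^{N+1}}\,\big[1+O(a_0^{1/2})\big], \tag{3.4}
$$

and that, for $|z-z_0|\le4$,

$$
c_{N+1}[G]\,Z_0^{-N-1}=O(a_0^{\gamma-g}\tau_N),\qquad R_N[G](z)=O(a_0^{\gamma-g-1/2}\tau_N). \tag{3.5}
$$

The method is singularity analysis [13], adapted to a growing $\lambda$.

Fix $r>p$ so close to $p$ that $N/r-\lambda\ge cz_0$ and that the local bounds on $B$ and $G$ hold for $|u-p|\le2(r-p)$. From the disc $|v|\le r$ remove the points within a small fixed distance $\epsilon$ of the UV cut and those within $1/z_0$ of the IR cut. Let $\mathcal C$ be the boundary of the remaining region, and let $\psi(v)=e^{\lambda(v-p)}(p/v)^N$. The contour has three parts.

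- On the circle, $|\psi|\le e^{-(N/r-\lambda)(r-p)}\le e^{-cz_0}$.
- Around the UV cut, $\ln|\psi|\le-\lambda(p+q-\epsilon)+N\ln[p/(q-\epsilon)]$. For small $\epsilon$ this is below $-cz_0$, by the second condition in Eq. (3.2).
- On the hairpin around the IR cut, $|\psi(v)|\le\psi({\rm Re}\,v)\le Ce^{-cz_0|v-p|}$ and $|G|\le Cz_0^g$.

On the first two parts $G$ is bounded by a power of $z_0$, so their contributions are exponentially small. Hence $\oint_{\mathcal C}|\psi G|\,|dv|=O(z_0^{g-1})$.

Cauchy's formula reads

$$
c_{N+1}[G]=\frac{N!\,e^{\lambda p}}{p^N}\oint_{\mathcal C}\frac{dv}{2\pi i}\,\frac{\psi(v)G(v)}{v}. \tag{3.6}
$$

For $G=B$ put $v=p+\zeta/\nu$ on the hairpin. For $|\zeta|\le z_0^{1/4}$ we have $p\,\psi/v=e^{-\zeta}[1+O((1+|\zeta|^2)/z_0)]$, and larger $\zeta$ contribute less than any power of $a_0$. Hankel's integral $\int d\zeta\,e^{-\zeta}(-\zeta)^{-\gamma}=2\pi i/\Gamma(\gamma)$ gives the leading term of Eq. (3.4). The error term of (A2) is bounded as above with $g=\gamma-1/2$. This proves Eq. (3.4) and the first part of Eq. (3.5).

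With Stirling's formula and Eq. (2.4), Eq. (3.4) becomes

$$
p\,\tau_N=E_0\sqrt{\frac{2\pi\omega}{Z_0}}\,\Big(\frac{\nu}{z_0}\Big)^{\gamma-1}e^{Z_0\Omega(\omega)}\,\big[1+O(a_0^{1/2})\big],\qquad \Omega(\omega)=\omega\ln\frac\omega p-\omega+p\ge0 . \tag{3.7}
$$

For the remainder, we take the two lateral integrals along the rays $\arg u=\pm z_0^{-1/2}$. Inserting $1/(v-u)=\sum_{k<N}u^k/v^{k+1}+(u/v)^N/(v-u)$ into Cauchy's formula, each lateral remainder becomes

$$
\frac{e^{\lambda p}}{p^N}\int_{\rm ray}du\,u^Ne^{-uZ}\oint_{\mathcal C}\frac{dv}{2\pi i}\,\frac{\psi(v)G(v)}{v-u}\;+\int_{{\rm ray},\,|u|>r}du\,e^{-uz}G(u). \tag{3.8}
$$

On the rays ${\rm Re}(uZ)\ge|u|(Z_0-C)$, so $\int|u^Ne^{-uZ}|\,|du|\le C\,N!\,Z_0^{-N-1}$. For $v$ on the hairpin we have $|v-u|\ge cz_0^{-1/2}$. The hairpin therefore contributes $O(a_0^{\gamma-g-1/2}\tau_N)$.

The rest of $\mathcal C$ remains exponentially suppressed. Each ray crosses the circle once at a right angle, and $1/|v-u|$ is integrable there in the double integral. Finally, the last term of Eq. (3.8) is at most $e^{-rz_0}$ times a power of $z_0$, which is negligible by Eq. (3.7). This proves Eq. (3.5).

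### C. The CIPT Remainder

Write $R=R_N[B]$. The function $(p-u)B(u)$ has exponent $g=\gamma-1$, PV transform $(\partial_z+p)D$, and coefficients $pc_n-(n-1)c_{n-1}$. This gives the exact identity

$$
(\partial_z+p)R=Nc_NZ^{-N-1}+R_N[(p-u)B]. \tag{3.9}
$$

By Eq. (3.5) the last term is $O(a_0^{1/2}\tau_N)$, and $Nc_N=pc_{N+1}[1+O(a_0)]$.

Equation (3.5) also gives $R=O(a_0^{-1/2}\tau_N)$, and by Eq. (3.9) the same bound holds for $\partial_zR$. Replacing $\partial_z$ by $\partial_\ell=b(a)\,\partial_z$ thus changes the left side only by $O(a_0^{1/2}\tau_N)$. This is why the higher $\beta$-function coefficients drop out.

On the contour $Z=Z_0+i\phi+O(a_0)$, so $(Z_0/Z)^{N+1}=e^{-i\omega\phi}+O(a_0)$. We arrive at

$$
(\partial_\ell+p)R=p\,\tau_N\big[e^{-i\omega\phi}+O(a_0^{1/2})\big].
$$

Integrating from the Euclidean point yields

$$
R=R(z_0)\,e^{-ip\phi}-p\,\tau_N\left[\frac{e^{-i\omega\phi}-e^{-ip\phi}}{\omega-p}+O(a_0^{1/2})\right], \tag{3.10}
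$$

and taking the moment yields

$$
\langle D\rangle_W-\delta^{\rm CIPT}_{W,N}=w_pR(z_0)-p\,\tau_N\left[\frac{F(\omega)-F(p)}{\omega-p}+O(a_0^{1/2})\right]. \tag{3.11}
$$

### D. The FOPT Remainder

We need the Borel function of the FOPT series. The construction is a variant of the one in Ref. [4], with bounds added.

As a function of $\phi$, the difference $z-z_0$ solves a differential equation that depends analytically on $a_0$. It is therefore analytic in a disc $|a_0|\le1/\rho_1$, equals $i\phi$ at $a_0=0$, and is bounded by $4$ if the disc is small. Cauchy's estimate then gives

$$
\big\langle e^{-v(z-z_0)}\big\rangle_W=F(v)+\sum_{j\ge1}f_j(v)\,a_0^j,\qquad |f_j(v)|\le C\rho_1^je^{4|v|},
$$

with entire functions $f_j$. By the convolution theorem, $\langle D\rangle_W$ is for large $z_0$ the PV Laplace transform of

$$
B_W(u)=F(u)B(u)+\int_0^udv\,B(v)\sum_{j\ge1}f_j(v)\frac{(u-v)^{j-1}}{(j-1)!}. \tag{3.12}
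$$

The FOPT series is the asymptotic expansion of $\langle D\rangle_W$, so its remainder is $R_N[B_W](z_0)$.

The sum over $j$ is entire and exponentially bounded. On the segment from $0$ to $u$ we have $d(v)\ge c\,d(u)/(1+|u|)$. Hence $B_W$ satisfies (A1) with a larger $A$.

For $u$ near $p$, integrate along the real axis up to $p-|p-u|$ and then along a circular arc to $u$. The integral in Eq. (3.12) is then $O(|p-u|^{1-\gamma})$ for $\gamma>1$, and at most logarithmic for $\gamma=1$. Moreover $F(u)=w_p+O(|p-u|)$. It follows that $B_W-w_pB$ is admissible in Eq. (3.5) with $g=\gamma-\frac12-\eta$ for any $\eta<\frac12$. Therefore

$$
\langle D\rangle_W-\delta^{\rm FOPT}_{W,N}=w_pR(z_0)+O(a_0^\eta\,\tau_N). \tag{3.13}
$$

Subtracting Eq. (3.11) from Eq. (3.13) removes both the Borel sum and $w_pR(z_0)$. This completes the proof of Eq. (1.2).

### E. The Plateau

From now on we assume that the window contains $\omega=p$. For $N=pZ_0+y\sqrt{pZ_0}$ with bounded $y$, Eqs. (1.2) and (3.7) give

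$$
\delta^{\rm CIPT}_{W,N}-\delta^{\rm FOPT}_{W,N}=\sqrt{\frac{2\pi p}{Z_0}}\;e^{y^2/2}\,E_0\,\big[F'(p)+O(a_0^\eta)\big],\qquad F'(p)=\sum_{m\ne p}w_m\frac{(-1)^{p-m}}{p-m}. \tag{3.14}
$$

The monomial $m=p$ does not contribute to $F'(p)$. For the truncated series at these orders, this justifies the convention of Ref. [4] to assign it no separation.

The function $\Omega$ is strictly convex and vanishes only at $\omega=p$. Consider a compact interval around $p$ in the window on which the quotient in Eq. (1.2) has no zero. Up to a factor $1+O(a_0^\eta)$, the value at $y=0$ is then the smallest distance between the two series over all orders in that interval.

Now let $w_p=0$ and $F'(p)\ne0$, as for the total hadronic width. Denote the CIPT terms by $T_n=c_n\langle Z^{-n}\rangle_W$. For $N=pZ_0+O(1)$ we have

$$
\big\langle(Z_0/Z)^N\big\rangle_W=O(a_0),\qquad \frac{\tau_N}{\tau_{N-1}}=1+O(a_0),\qquad \frac{Z_0}{Z}-1=-\frac{i\phi}{Z_0}+O(a_0^2).
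$$

Hence $T_N=O(a_0\tau_N)$ and $T_{N+1}-T_N=\tau_N[F'(p)/Z_0+O(a_0^2)]$. The terms thus pass through zero linearly at $N=pZ_0+O(1)$, and the partial sums turn around there. Comparison with Eq. (3.11) gives

$$
\delta^{\rm CIPT}_{W,N}-\langle D\rangle_W=N\,(T_{N+1}-T_N)\,\big[1+O(a_0^{1/2})\big]. \tag{3.15}
$$

The offset of the plateau can therefore be read off from the curvature of the CIPT series alone. It exceeds the last included term by at least a factor of order $N$, so that term underestimates the error.

## IV. The CIPT Borel Sum for Arbitrary Weights

We now keep the coupling finite and set $\lambda=0$. Fix a scale $\mu^2<s_0$ and put $L_\mu=\ln(\mu^2/\Lambda^2)$. We require ${\rm Re}\,z>\max(\rho,A)$ on the half strip ${\rm Re}\,\ell\ge L_\mu$, $|{\rm Im}\,\ell|\le\pi$. Section VI verifies this at the $\tau$ mass. By Eq. (2.2), ${\rm Im}\,z$ has the sign of ${\rm Im}\,\ell$ and is bounded away from zero on the edges ${\rm Im}\,\ell=\pm\pi$.

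The Borel sum of a series $\sum T_n$ is $\int_0^\infty dt\,e^{-t}\sum_nT_nt^{n-1}/\Gamma(n)$, where the inner sum is continued analytically along $t>0$. For CIPT this is the representation of Ref. [4] with $t=\bar u/a_0$. We express the results through

$$
\Delta_m={\rm Re}\int_{L+i\pi}^{\ell_m}d\ell\;e^{m(\ell-L)}E,\qquad \ell_m=\begin{cases}+\infty,&m<p,\\ L_\mu,&m\ge p.\end{cases} \tag{4.1}
$$

### A. Divergence of the Series

*If $|c_n|^{1/n}\to\infty$ and $W\ne0$, the CIPT terms are unbounded.*

Suppose they were bounded. Then $\sum_{n\ge1}\xi^n\langle z^{-n}\rangle_W$ would be an entire function of $\xi$. Near the origin this series equals $\langle\xi/(z-\xi)\rangle_W$, a Cauchy integral over the simple arc $z(L+i\phi)$. The complement of the arc is connected, so the two functions would agree on all of it. But the Cauchy integral has a nonzero jump across the arc, proportional to $W\,d\ell/dz$. This is a contradiction.

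The argument extends the one-loop result of Ref. [7] to every analytic $\beta$-function.

### B. Monomials with $m<p$

Let ${\rm Im}\,z$ be bounded away from zero. Then $d(t/z)\ge c/|z|$ for all $t\ge0$, and (A1) gives

$$
|B(t/z)|\le C|z|^Je^{At/|z|}. \tag{4.2}
$$

The integral $D^{\rm CI}(z)=z^{-1}\int_0^\infty dt\,e^{-t}B(t/z)$ is thus analytic for nonreal $z$ with $|z|>A$. Rotating the ray $u=t/z$ toward the real axis shows that

$$
D^{\rm CI}=D-i\pi\,{\rm sgn}({\rm Im}\,z)\,E\qquad\text{for }{\rm Re}\,z>A. \tag{4.3}
$$

*For $m<p$ the CIPT series is Borel summable, with sum $\langle D\rangle_m+\Delta_m$.* This is the result of Ref. [4]. We supply the limiting argument for general $B$.

Fix $p'$ with $m<p'<p$. Cut the $t$ integral off at a large value $t_*$, and define $L'$ by $z(L')=t_*/p'$. In the Borel function $\langle B(t/z)/z\rangle_m$, deform the path into

$$
L-i\pi\;\to\; L'-i\pi\;\to\; L'+i\pi\;\to\; L+i\pi .
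$$

On this path $t/z$ avoids the cuts for $0\le t\le t_*$, so the deformed integral is the required continuation.

Carry out the $t$ integral first. On the horizontal pieces it gives $D^{\rm CI}+O(t_*^Je^{-t_*+At_*/|z|})$. On the vertical piece $t_*/z=p'+O(1/t_*)$, and it gives $D+O(e^{-t_*})$.

After multiplication by $e^{m\ell}$ and integration, the errors are bounded by a power of $t_*$ times the maximum of $\exp(m|z|-t_*+At_*/|z|)$. The exponent is convex in $|z|$. At both ends of the range it is below $-ct_*$, because $\min|z|>A$ and $m<p'$. The errors therefore vanish as $t_*\to\infty$.

The terms containing $D$ add up to $\langle D\rangle_m$ by Cauchy's theorem. The terms containing $E$ tend to $\Delta_m$. This proves the claim.

### C. Monomials with $m\ge p$

Extend the arc between $z_\pm=z(L\pm i\pi)$ to a Hankel loop $\mathcal H$ by attaching two tails. They run vertically from $z_\pm$ until $|{\rm Im}\,z|>\max(\rho,A)$, and then horizontally to the left. This gives

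$$
\langle z^{-n}\rangle_m=\Big(\frac{\Lambda^2}{s_0}\Big)^{m}h_{n,m}-\int_{\rm tails}\frac{d\ell}{2\pi i}\,e^{m(\ell-L)}z^{-n},\qquad h_{n,m}=\int_{\mathcal H}\frac{d\ell}{2\pi i}\,e^{m\ell}z^{-n}. \tag{4.4}
$$

The numbers $h_{n,m}$ do not depend on $s_0$. They come from the Landau singularities, and such terms are visible in the explicit formulas of Refs. [4, 7].

By Eq. (2.2), $e^{m\ell}d\ell/dz$ equals $e^{mz}z^{-mb_1}$ times a convergent series in $1/z$ with leading term $1$. Applying Hankel's formula term by term gives

$$
h_{n,m}=\frac{m^{n+mb_1-1}}{\Gamma(n+mb_1)}\,\big[1+O(1/n)\big]. \tag{4.5}
$$

*After the terms $(\Lambda^2/s_0)^mc_nh_{n,m}$ are removed, the CIPT series is Borel summable. Its sum is*

$$
\bar\delta_m=\langle D\rangle_m+\Delta_m+k_m\,(\Lambda^2/s_0)^m, \tag{4.6}
$$

*where $k_m$ is independent of $s_0$.*

To see this, note that Eq. (4.2) holds on the tails and that $e^{m\ell}$ decays exponentially along them. The Borel function of the tail series is analytic near $t\ge0$. Indeed, $t/z$ is small on the distant part of the tails and avoids the cuts on the remaining compact part. The double integral converges absolutely, and

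$$
e^{mL}\,\bar\delta_m=-\int_{\rm tails}\frac{d\ell}{2\pi i}\,e^{m\ell}D^{\rm CI}.
$$

The right side depends on $L$ only through the endpoints $z_\pm$, as does $e^{mL}\langle D\rangle_m$. Equation (4.3) then gives

$$
\frac{d}{dL}\Big[e^{mL}\big(\bar\delta_m-\langle D\rangle_m\big)\Big]=-{\rm Re}\big[e^{m\ell}E\big]_{\ell=L+i\pi}=\frac d{dL}\big[e^{mL}\Delta_m\big],
$$

which proves Eq. (4.6).

Whatever constant is assigned to the numerical series $\sum_nc_nh_{n,m}$, only $k_m$ changes. The resulting ambiguity is a pure power $s_0^{-m}$ without logarithms. The analytic continuation used in Ref. [4] for $m>p$ solves the same differential equation, so it corresponds to one choice of $k_m$.

The subtraction cannot be avoided. For $B=(p-u)^{-\gamma}$, Eq. (4.5) gives

$$
c_nh_{n,m}=\frac{m^{mb_1}}{p^\gamma\,\Gamma(\gamma)}\Big(\frac mp\Big)^{n-1}n^{\gamma-1-mb_1}\,\big[1+O(1/n)\big]. \tag{4.7}
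$$

Suppose that $\deg W>p$, or that $\deg W=p$ and $\sigma\ge-1$. The highest monomial then dominates the subtracted terms, which eventually have one sign and form a divergent series. Their Borel function is entire, and its Borel integral is infinite by monotone convergence. All other parts of the series are Borel summable. *For these weights the CIPT series of this renormalon is therefore not Borel summable.* This makes precise the convergence problem noticed in Ref. [4].

For $m=p$ and $\sigma=0$, the subtracted terms tend to the constant $(\Lambda^2/s_0)^p/(p\,\Gamma(\gamma))$. They produce a linear drift of the partial sums, a feature observed numerically in Ref. [4].

### D. Comparison with the Plateau

For $m\neq p$ and large $L$, the integral (4.1) is dominated by $|\ell-L|=O(1)$. Equation (2.4) gives

$$
\Delta_m=\frac{(-1)^{p-m}}{p-m}\,E_0\,\big[1+O(a_0^{1/2})\big].
$$

The asymptotic separation of Ref. [4] is $\Delta_W=\sum_{m\ne p}w_m\Delta_m$, up to powers $s_0^{-m}$ with $m>p$. These are negligible here, so $\Delta_W=E_0[F'(p)+O(a_0^{1/2})]$.

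For $F'(p)\neq0$ and $N=pZ_0+O(1)$, Eq. (3.14) now becomes

$$
\frac{\delta^{\rm CIPT}_{W,N}-\delta^{\rm FOPT}_{W,N}}{\Delta_W}=\sqrt{\frac p2\,\beta_0\,\alpha_s^{(\lambda)}(s_0)}\;\big[1+O(a_0^\eta)\big]. \tag{4.8}
$$

The leading term is independent of the weight, of $K$ and $\gamma$, and of the higher $\beta$-function coefficients. It depends on the scheme, although $\Delta_W$ does not. It also tends to zero. For $w_p=0$ the CIPT plateau therefore lies, at weak coupling, much closer to the FOPT Borel sum than to the CIPT Borel sum.

## V. Application with One-Loop Running

As a check, take $B=1/(p-u)$, $b=1$ and $\lambda=0$. The last term of Eq. (3.9) vanishes, and

$$
\langle D\rangle_W-\delta^{\rm CIPT}_{W,N}={\rm PV}\!\int_0^\infty du\,e^{-uz_0}\Big(\frac up\Big)^N\frac{F(u)}{p-u}. \tag{5.1}
$$

Up to the sign convention for the moments, this is Eq. (4.1) of Ref. [8]. For $m\ne p$ our Eq. (4.8) reduces to their Eq. (4.6).

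Our result also covers the complete large-$\beta_0$ Adler function with all its poles. It has $p=2$, $\gamma=1$ and $K=8e^{10/3}/\beta_0$. For the weight $W_\tau=1-2x+2x^3-x^4$ of the total width, Eq. (1.3) gives

$$
F(\omega)=-\frac{12\sin\pi\omega}{\pi\,\omega(\omega-1)(\omega-3)(\omega-4)},\qquad F(2)=0,\qquad F'(2)=-3 .
$$

Equation (1.2) then takes the form

$$
\delta^{\rm CIPT}_{W_\tau,N}-\delta^{\rm FOPT}_{W_\tau,N}=-\tau_N\left[\frac{24}{\Gamma(1+\omega)\,\Gamma(5-\omega)}+O(a_0^\eta)\right]. \tag{5.2}
$$

Since $\tau_N>0$, CIPT lies below FOPT at weak coupling for every $\omega<5$ in the window. For $\kappa=1$, for example, the window is $1<\omega<3/(2\ln2)$.

## VI. Application with Five-Loop Running

Equation (5.2) holds unchanged with five-loop running, for instance for the multi-renormalon model of Ref. [4], where $\gamma=209/81$.

We now verify the condition of Sec. IV. For $n_f=3$ the coefficients $b_k=\beta_k/\beta_0^{k+1}$ are approximately $0.790$, $0.883$, $1.843$ and $2.208$ for $k=1,\dots,4$ [14]. Since $\sum_kb_k2^{-k}<1$, we may take $\rho=2$, and $d\,{\rm Im}\,z/d\phi={\rm Re}\,b$ is positive for $|z|\ge2$. For $z=|z|e^{i\vartheta}$ with $0\le\vartheta\le\pi/2$ and $|z|\ge3$,

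$$
\frac{d\,{\rm Re}\,z}{d\phi}=\sum_kb_k\frac{\sin k\vartheta}{|z|^k}\ge\frac{\sin\vartheta}{|z|}\Big(b_1-\frac{b_3}{|z|^2}-\frac{4b_4}{|z|^3}\Big)\ge0 .
$$

Hence ${\rm Re}\,z\ge4$ on the half strip whenever $z(L_\mu)\ge4$. The models admit any $A>0$. The finite-coupling results therefore hold for $\alpha_s(s_0)<\pi/9\approx0.349$, which includes the $\tau$ mass.

Equation (4.8), in contrast, is asymptotic and provides no numerical error bound at this coupling. The following comparison is only indicative. For $p=2$ and $n_f=3$ its leading term is $3\sqrt{\alpha_s^{(\lambda)}}$. For the four couplings $0.34$, $0.242$, $0.112$ and $0.067$ used in Ref. [4], this is about $1.7$, $1.5$, $1.0$ and $0.8$. In the first case that work found the plateau about half a separation beyond the CIPT Borel sum, which corresponds to a ratio near $1.5$. It found closer agreement in the other schemes. This suggests that the agreement arose because $\beta_0\alpha_s^{(\lambda)}$ was close to one.

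## VII. Consequences for the Operator Product Expansion

We first construct the power correction that belongs to the CIPT Borel sum. For $Q^2>\mu^2$ define

$$
X(Q^2)={\rm PV}\!\int_{\mu^2}^\infty dQ'^2\,\Big(\frac{Q'^2}{Q^2}\Big)^{p-1}\frac{E(Q'^2)}{Q'^2-Q^2}. \tag{7.1}
$$

The integral converges by Eq. (2.4). *The function $X$ continues analytically to the whole contour, and $\langle X\rangle_m=\Delta_m$ for every $m\ge0$ and every $s_0>\mu^2$.*

To prove this, let $Y$ be the same integral for $Q^2$ off the Euclidean axis. Its boundary values are $X\pm i\pi E$, so the continuation of $X$ is $Y-i\pi\,{\rm sgn}(\phi)E$. With $\xi=Q'^2/Q^2$ we have

$$
Y=\int_{L_\mu}^\infty d\ell'\,E(\ell')\,\frac{\xi^p}{\xi-1},\qquad \frac{\xi^p}{\xi-1}=\begin{cases}\ \ \sum_{k<p}\xi^k,&\ell'>L,\\[2pt] -\sum_{k\ge p}\xi^k,&\ell'<L.\end{cases}
$$

The singularity at $\xi=1$ is integrable in $(\ell',\phi)$, so the moment can be taken under the integral. It selects $k=m$. Thus

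$$
\langle Y\rangle_m=\int_L^{\ell_m}d\ell\,e^{m(\ell-L)}E,\qquad -i\pi\big\langle{\rm sgn}(\phi)E\big\rangle_m={\rm Re}\int_{L+i\pi}^Ld\ell\,e^{m(\ell-L)}E .
$$

The two terms add up to $\Delta_m$, as claimed.

Apart from the subtraction constants $k_m$, the Borel-summed CIPT moments are therefore the ordinary moments of $D+X$. If $D^{\rm OPE}$ denotes the power corrections that accompany the FOPT Borel sum, those that accompany the CIPT Borel sum are

$$
D^{\rm OPE}_{\rm CIPT}=D^{\rm OPE}-X . \tag{7.2}
$$

Neither a deformed contour nor a Euclidean cut at $Q^2>\mu^2$ is needed.

The kernel $1/(\xi-1)$ differs from $-\theta(\ell-\ell')$ by a function that decays exponentially in $|\ell-\ell'|$. With Eq. (2.4) this gives $e^{p\ell}X=-\int_{L_\mu}^\ell d\ell'\,e^{p\ell'}E+O(\ell^\sigma)$. For $\sigma>-1$ and $Q^2\to\infty$ it follows that

$$
X(Q^2)=-\frac{E(Q^2)}{(1+\sigma)\,a(Q^2)}\,\big[1+o(1)\big]. \tag{7.3}
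$$

The non-standard term has the dimension of the condensate. Its coefficient carries one additional inverse power of $\alpha_s$, and its normalization is fixed by $K$. For $B=1/(p-u)$ with one-loop running one finds exactly

$$
X=-\Big(\frac{\Lambda^2}{Q^2}\Big)^p\ln\Big(\frac{Q^2}{\mu^2}-1\Big),\qquad \Delta_p=-\Big(\frac{\Lambda^2}{s_0}\Big)^p\ln\frac{s_0}{\mu^2}.
$$

No constant $k_p$ cancels this logarithm. Unlike the leading separation of the truncated series, the difference of the Borel sums does not vanish for $m=p$.

The truncated series is incompatible with the standard OPE as well. A standard term of dimension $2p$ has the form $a^{-\sigma}[1+O(a)]\langle\mathcal O\rangle/Q^{2p}$. Its coefficient varies around the contour by a relative amount $O(a_0)$, or $O(a_0^2)$ if $\sigma=0$. For $w_p=0$ and $F'(p)\ne0$, the gluon condensate renormalon therefore gives three distinct scales:

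| Quantity | Size in units of $\Lambda^4/s_0^2$ |
|---|---|
| Asymptotic separation | $1$ |
| Separation of the truncated series at the plateau | $a_0^{1/2}$ |
| Standard condensate contribution | $O(a_0^2)$ |

No condensate of order $\Lambda^4$ can compensate the second entry. This includes an order-dependent condensate that absorbs the Euclidean truncation error, because $R(z_0)=O(E_0)$ at the plateau by Eqs. (3.5) and (3.7).

Finally, Ref. [4] asked whether the expansion of the Adler function in $a(-s)$ reproduces the step $i\pi\,{\rm sgn}(\phi)E$ of Eq. (4.3). At weak coupling it does not. For $\omega=p$, Eq. (3.10) contains instead the linear term $i\phi\sqrt{2\pi p/Z_0}\,E$. This is the slope of Berry's error-function smoothing of a Stokes discontinuity [15]. The smoothing extends over $|\phi|\sim\sqrt{Z_0/p}$, so at weak coupling the whole contour lies inside the transition region.

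## VIII. Conclusions

Under assumptions (A1) and (A2), the difference between the truncated CIPT and FOPT series is the first omitted Adler term times an elementary function of the weight and the order, Eq. (1.2). At the plateau of the gluon condensate renormalon it equals $\sqrt{\beta_0\alpha_s}$ times the asymptotic separation. This extends the simple-pole, one-loop result of Ref. [8] to arbitrary analytic running, to branch cuts and to all polynomial weights. In schemes with $\kappa>0.86$ it holds for the complete Adler function, including its UV renormalons.

At finite coupling we showed that the CIPT series diverges and that its Borel sum is defined up to pure powers $s_0^{-m}$ with $m\ge p$. The power correction that this sum requires is given by Eqs. (7.1) and (7.2).

The truncation formulas are weak-coupling statements. They do not determine the renormalon norm, and they do not decide whether the known orders at the $\tau$ mass are already in the asymptotic regime.
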